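\documentclass[preprintnumbers,floats,twocolumn,prd,aps]{revtex4}
\usepackage{amssymb,amsmath}

\newcommand{\Op}{\mathrm{Op}}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title{Coherence and its Limits in Strong-field Self-gravitating Interferometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To learn whether general relativity limits the coherence of an isolated quantum system, we solve the self-gravitating shell interferometer of Gooding and Unruh for wave packets. We work in the semiclassical limit, but make no expansion in the field strength or the speed of the shell. We quantize the full reduced Hamiltonian as a self-adjoint operator, and show that the operators obtained from different stationary slicings are unitarily equivalent up to $\mathcal{O}(\hbar^2)$. We then find the interference pattern in closed form. For a shell without internal structure, a fluid with positive pressure and subluminal sound speed can give unit visibility for every packet, with an arm that reaches down to $1.2$ Schwarzschild radii. For a shell that carries a clock, arms that are matched in Schwarzschild time must differ in proper time, unless the fluid supports tension. We determine the optimal lower bound on this difference, and construct a fluid with tension for which the difference vanishes.
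\end{abstract}

\maketitle

\section{Introduction}

A massive body that travels along both arms of an interferometer produces a different spacetime on each of them. Penrose has argued that such a superposition cannot last, because there is no preferred way to compare the flow of time in the two geometries \cite{Penrose}, and Di\'osi has proposed a model with a similar lifetime \cite{Diosi}. Before looking for new physics to produce this effect, one would like to know whether quantum theory and general relativity already contain it.

Gooding and Unruh built a model in which the question can be put to a calculation \cite{GU14} (see also \cite{Thesis}). The interfering body is a thin spherical shell of fluid, whose equation of state supplies the mirrors and the beam-splitter. They found that either output can be cancelled when gravitational corrections are included. Their calculation treats a single energy, uses Painlev\'e-Gullstrand coordinates, and truncates the Hamiltonian at second order in the momentum and at weak field. In their examples, the approximations lose about $15\%$ of the probability current. They identified three places where decoherence could still be hiding: in superpositions of energies, in the dependence on the slicing, and in the nonlocality of the untruncated Hamiltonian, which was not known to have a Hermitian realization.

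Later work has sharpened these questions. The reduction was extended to a large family of slicings in \cite{GU19}, where the scattering of wave packets met difficulties with the probability interpretation outside the nonrelativistic regime. Classically, the reduced Hamiltonian is fixed by the choice of time \cite{HB}, and many choices give the same action \cite{Menotti}, but quantizations based on different times can be inequivalent \cite{HB}, \cite{Vaz}. In another direction, a clock was added to the shell in \cite{GU15}. A weak-field master equation then displays a self-gravitating version of the time dilation decoherence of \cite{Zych}, \cite{Pikovski}. That analysis does not determine whether a suitable interferometer could undo the effect.

In this paper we address all three questions, for shells that are large in Planck units and remain outside their horizons. The evolution we construct is exactly unitary, and the interference pattern, given by (\ref{eq:Pattern}) below, is exact in the compactness and the speed of the shell. Apart from the overall phase, the device enters the pattern only through one rate and one time delay, both independent of the slicing. We exhibit equations of state for which the delay vanishes, and the visibility is then unity for every packet.

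The situation changes when the shell carries a clock. If the pressure is nowhere negative, so that gravity itself serves as the outer mirror, then no equation of state can hide the path from all clocks. We find the optimal bound (\ref{eq:Bound}) on the proper time mismatch, and show that tension removes the obstruction.

Our beam-splitter is the top of a smooth barrier, in place of the step used in \cite{GU14}, so no matching conditions have to be postulated for the nonlocal Hamiltonian. The transmission probability of such a barrier goes back to Kemble \cite{Kemble}. Stationary states near a barrier top are described in \cite{NV}, \cite{CdVP}, and evolution along a separatrix over logarithmically long times has been studied in \cite{Paul}, \cite{Lablee}. We borrow from this literature the idea of reducing the motion near the top to a dilation, and derive the time-dependent statement that we need.

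\section{Theory of Shells Outside the Horizon}

\subsection{Equations of Motion}

We set $G=c=1$, and measure lengths in a fixed unit comparable to the size of the device. The semiclassical limit is $\hbar\to0$ with the device held fixed.

The model of \cite{GU14} couples the Einstein-Hilbert action to a shell action $-\int M\,d\tau$, where $\tau$ is proper time and $M$ is a function of the areal radius $X$ of the shell. The surface density and pressure are
\begin{equation}
\sigma=\frac{M}{4\pi X^2},\qquad p=-\frac{M'}{8\pi X}.
\end{equation}
Since $\sigma'=-2(\sigma+p)/X$, the function $M(X)$ parametrizes an equation of state $p(\sigma)$ whenever $\sigma+p>0$.

Spacetime is flat inside the shell, and is Schwarzschild with ADM mass $H$ outside. We will use the notation
\begin{equation}
f=w^2=1-\frac{2H}{X},\quad \mu=\frac{M}{X},\quad u=\frac{dX}{d\tau},
\end{equation}
and restrict attention to $w>0$ and $0<\mu<1$. The junction condition \cite{Israel}, \cite{HB} is then
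\begin{equation}
a-b=\mu,\quad a=\sqrt{1+u^2},\quad b=\sqrt{f+u^2}.
\label{eq:Junction}
\end{equation}
Because $a^2-b^2=2H/X$, it follows that
\begin{equation}
a=\frac{H}{M}+\frac{\mu}{2},\qquad b=\frac{H}{M}-\frac{\mu}{2}.
\label{eq:ab}
\end{equation}
The Schwarzschild time $t$ obeys $dt/d\tau=b/f$, so $|dX/dt|<f$. Finally,
\begin{equation}
H-V=M(a-1),\qquad V(X)=M-\frac{M^2}{2X},
\label{eq:V}
\end{equation}
which shows that the motion is confined to $V\le H$.

\subsection{Phase Space Reduction}

Consider a slicing whose time coordinate outside the shell is $T=t+g(R,H)$, with $R$ the areal radius and $g$ smooth. We require $|\partial_Rg|\le1/f$, so the slices are spacelike or null. The reduced action has the form $\int(P\,dX-H\,dT)$. To find $P$, define
\begin{equation}
k=X\ln\frac{b+u}{w(a+u)},
\label{eq:k}
\end{equation}
which is odd in $u$. Using (\ref{eq:Junction}), one finds
\begin{equation}
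\cosh\frac{k}{X}=\frac{1+f-\mu^2}{2w},\qquad \sinh\frac{k}{X}=\frac{\mu u}{w}.
\label{eq:cosh}
\end{equation}
The first of these is the familiar form of the shell constraint \cite{BBN}. Differentiating it at fixed $X$, and noting that $1-f-\mu^2=2\mu b$, gives
\begin{equation}
\frac{\partial k}{\partial H}=\frac{b}{fu}=\frac{dt}{dX},\qquad \frac{\partial k}{\partial M}=-\frac{1}{u}.
\label{eq:dk}
\end{equation}

We can now follow H\'aj\'\i\v{c}ek and Bi\v{c}\'ak \cite{HB}. Hamilton's equation for $X$ says that $\partial P/\partial H=dT/dX$, and therefore
\begin{equation}
P=k+A(X,H),\qquad \partial_HA=\partial_Rg\big|_{R=X}.
\label{eq:P}
\end{equation}
The same function $A$ applies to ingoing and outgoing motion, since the two meet at $k=0$.

As a check, the momenta derived from the Einstein-Hilbert action in \cite{GU14}, \cite{GU19} are, up to a function of $X$,
\begin{equation}
P=X\ln\left[1+\nu+\frac{M(1+\nu)(b+u)}{fX}\right]-\nu X.
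\end{equation}
Here $\nu=\sqrt{1-g_{RR}f}$, where $0<g_{RR}\le1$ is the radial metric component, equal to $1$ in Painlev\'e-Gullstrand coordinates. The identity $f+\mu(b+u)=(b+u)/(a+u)$ puts this in the form (\ref{eq:P}), with
\begin{equation}
A=X\ln\frac{1+\nu}{w}-\nu X,\qquad \partial_HA=\frac{\nu}{f}.
\end{equation}

For the Schwarzschild slicing we can take $A=0$, and solve (\ref{eq:cosh}) for the Hamiltonian $H=h(X,k)$:
\begin{eqnarray}
h&=&\frac{X}{2}\left(1-w^2\right),\nonumber\\
w&=&\cosh\frac{k}{X}-\sqrt{\sinh^2\frac{k}{X}+\mu^2}.
\label{eq:h}
\end{eqnarray}
This function is smooth, and increases from $V$ to $X/2$ as $|k|$ runs from $0$ to $\infty$. For small $k$ it is $V+fk^2/2M+\mathcal{O}(k^4)$.

For any other slicing, and for $0\le s\le1$, define $h_s$ by
\begin{equation}
h_s\big(X,k+sA(X,h)\big)=h(X,k).
\label{eq:hs}
\end{equation}
The $k$-derivative of the second argument is $1+s\,\partial_HA\,dX/dt$, which is positive. Hence $h_s$ is smooth and single-valued. It interpolates between (\ref{eq:h}) and the implicitly defined Hamiltonian of the slicing $g$.

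\subsection{Quantization}

We are interested in bound motion with energy near some value $E_0$. Suppose that $M$ is smooth on an interval $[X_a,X_b]$, and that we can choose
\begin{equation}
E_0<E_1<E_2<\min\{V(X_a),V(X_b),X_a/2\}.
\label{eq:Confine}
\end{equation}
The region $h_s\le E_2$ is then compact, and lies outside the horizon. Let $\zeta(H)$ be a smooth nondecreasing function that equals $H$ for $H\le E_1$ and becomes constant before $H$ reaches $E_2$. We replace $h_s$ by $\zeta(h_s)$, extended by that constant to the whole $(X,P)$ plane. The dynamics below $E_1$ is unchanged, and the interference pattern will not depend on $\zeta$.

The Weyl operator of a phase space function $c$ is
\begin{equation}
\Op(c)\psi(X)=\int\frac{dX'dP}{2\pi\hbar}\,e^{\frac{i}{\hbar}P(X-X')}c(\bar X,P)\,\psi(X'),
\end{equation}
with $\bar X=(X+X')/2$. We will use the following facts \cite{Zworski}, which hold for functions that are bounded together with all their derivatives. The operator $\Op(c)$ is bounded on $L^2(\mathbb{R})$, uniformly in $\hbar$, and is self-adjoint if $c$ is real. Products obey
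\begin{equation}
\Op(c)\Op(e)=\Op\Big(ce+\frac{i\hbar}{2}\{c,e\}\Big)+\mathcal{O}(\hbar^2)
\label{eq:Product}
\end{equation}
in operator norm, where $\{c,e\}=c_Xe_P-c_Pe_X$. The $\hbar^2$ term cancels in a commutator, and the product is smaller than any power of $\hbar$ if the supports are disjoint. These product rules also hold when one factor grows polynomially and the other has compact support.

Thus $\hat H_s=\Op(\zeta(h_s))$ is self-adjoint, and generates an evolution that conserves probability exactly. It contains all powers of the momentum and of $G$. To allow for other factor orderings, our interferometric results will be derived for any self-adjoint operator of the form
\begin{equation}
\hat H=\hat H_s+\hbar\,\Op(e_1)+\mathcal{O}(\hbar^2),
\label{eq:Hhat}
\end{equation}
with $e_1$ real and bounded together with its derivatives.

\subsection{Change of Slicing}

Differentiating (\ref{eq:hs}) with respect to $s$ gives
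\begin{equation}
\partial_sh_s=-A(X,h_s)\,\partial_Ph_s.
\end{equation}
Choose $W(X,H)$ with $\partial_XW=A$, and set $W_s=\chi(h_s)W(X,h_s)$. Here $\chi$ is a smooth cutoff that equals $1$ on the support of $\zeta'$ and vanishes near $E_2$. The dependence of $W_s$ on $h_s$ drops out of its Poisson bracket with any function of $h_s$, so
\begin{equation}
\partial_s\zeta(h_s)=\{\zeta(h_s),W_s\}.
\label{eq:Flow}
\end{equation}

Now define unitary operators $U_s$ by $\partial_sU_s=(i/\hbar)\hat W_sU_s$ and $U_0=1$, where $\hat W_s=\Op(W_s)$. Then
\begin{equation}
\partial_s\big(U_s^\dagger\hat H_sU_s\big)=U_s^\dagger\Big(\partial_s\hat H_s+\frac{i}{\hbar}[\hat H_s,\hat W_s]\Big)U_s,
\label{eq:Conjugate}
\end{equation}
and the right side is $\mathcal{O}(\hbar^2)$ by (\ref{eq:Flow}) and the commutator rule. Integrating over $s$, and then applying Duhamel's formula, we obtain
\begin{eqnarray}
\big\|U_1^\dagger\hat H_1U_1-\hat H_0\big\|&\le&C\hbar^2,\label{eq:Equiv}\\
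\big\|e^{-iT\hat H_1/\hbar}U_1-U_1e^{-iT\hat H_0/\hbar}\big\|&\le&C\hbar|T|.
\end{eqnarray}
Here and below, $C$ denotes a constant independent of $\hbar$.

The two slicings therefore give the same evolution, for all states, as long as $|T|\ll1/\hbar$. Their spectra agree to $\mathcal{O}(\hbar^2)$. Moreover, $U_1\hat H_0U_1^\dagger$ is itself an admissible ordering of the second Hamiltonian, with $e_1=0$, and for this ordering the equivalence is exact. In what follows we fix any one slicing, and write $h$ for its cut-off Hamiltonian.

\section{Interferometry}

\subsection{Equation of State}

To make an interferometer, we choose $M(X)$ so that $V$ is a double well. Specifically, $V$ has a maximum $V(X_\delta)=E_0$ with $V''(X_\delta)<0$, which serves as the splitter. It lies below $E_0$ on the two arms $(X_-,X_\delta)$ and $(X_\delta,X_+)$, crosses $E_0$ with nonzero slope at the mirrors $X_\pm$, and stays above $E_0$ beyond them. The arm lengths are $L_\pm=|X_\pm-X_\delta|$. From now on $f,w,a,b$ are evaluated at $H=E_0$, we take $u\ge0$ in radial integrals, and a subscript $\delta$ denotes a value at the splitter.

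The curve $h=E_0$ is a figure eight. It consists of a saddle point and two loops $\gamma_\pm(T)$, $-\infty<T<\infty$, one for each arm. The loops leave and approach the saddle exponentially, at the rate
\begin{equation}
\lambda=\sqrt{-f_\delta V''(X_\delta)/M_\delta}.
\end{equation}
Their actions are
\begin{equation}
\Phi_\pm=\oint_{\gamma_\pm}P\,dX=\pm2\int_{X_\delta}^{X_\pm}|k|\,dX.
\label{eq:Phi}
\end{equation}
Each loop takes an infinite time, but the difference between the two times is finite:
\begin{equation}
\Delta=2\lim_{\eta\to0}\left(\int_{X_\delta+\eta}^{X_+}-\int_{X_-}^{X_\delta-\eta}\right)\frac{b\,dX}{fu}.
\label{eq:Delta}
\end{equation}
None of these quantities depends on the slicing. The terms $A\,dX$ and $dg$ cancel between the outward and return trips, and $dT/dt\to1$ at the saddle. We will call the arms \emph{matched} if $\Delta=0$.

One can obtain matched arms by prescribing the motion and solving for the fluid. Given a smooth function $Y(X)<f^2$, set
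\begin{equation}
b=\frac{f^{3/2}}{\sqrt{f^2-Y}},\quad M=X\left(\sqrt{b^2+\frac{2E_0}{X}}-b\right).
\label{eq:Design}
\end{equation}
Then $0<\mu<1$, and (\ref{eq:ab}) holds with $a^2-1=fY/(f^2-Y)$. By (\ref{eq:V}), $E_0-V$ is a positive multiple of $Y$, and the motion at energy $E_0$ satisfies $(dX/dt)^2=Y$. Let us take
\begin{eqnarray}
X&=&X_\delta+L(z+\beta z^2),\nonumber\\
Y&=&\lambda^2L^2(1+2\beta z)^2z^2(1-z^2),
\label{eq:Family}
\end{eqnarray}
with $0\le\beta<1/2$ and $z$ in a neighbourhood of $[-1,1]$. The loops are $z=\pm\sech\lambda t$. Since $X-X_\delta=Lz+\mathcal{O}(z^2)$, every member of this family has $\Delta=0$.

The fluid need not be exotic. If $\lambda\to0$ at fixed $L$, then $M$ tends to $X(1-w)$ together with its derivatives. For this limiting function,
\begin{equation}
\frac{p}{\sigma}=\frac{1-w}{4w},\quad \frac{dp}{d\sigma}=\frac{(1-w)(1+2w+3w^2)}{4w^2(1+3w)},
\label{eq:Static}
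\end{equation}
which are the values for a marginally stable static shell \cite{BLP}. Both ratios are positive. The second is below unity when $15w^3+3w^2-w-1>0$, and both are below unity for $w\ge2/5$. Thus, for any $X_-\ge2.4E_0$, any $L$, and sufficiently small $\lambda$, the matched device satisfies
\begin{equation}
0<p<\sigma,\qquad 0<dp/d\sigma<1.
\label{eq:Physical}
\end{equation}
If we ask only for $p>0$, the inner mirror can be placed arbitrarily close to the horizon.

\subsection{Beam-Splitting}

Let us subtract the constant $E_0+\hbar e_{1\delta}$ from $\hat H$, so that $h$ and $e_1$ both vanish at the saddle. A wave packet is specified by a pair of smooth, compactly supported profiles $\alpha=(\alpha_+,\alpha_-)$. The associated WKB state $\Psi[\alpha]$ is a sum of terms
\begin{equation}
\frac{\alpha_\pm(T)}{\sqrt{|dX/dT|}}\exp\left[\frac{i}{\hbar}\int_{-\infty}^T\big(P\,dX-\hbar e_1\,dT'\big)\right],
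\label{eq:WKB}
\end{equation}
with the integral taken along $\gamma_\pm$. It is continued through turning points, and to the momentum representation, by Maslov's rule. The standard theory \cite{Maslov}, \cite{Duistermaat} shows that this state is concentrated on the part of the loops where $\alpha$ is supported, that its norm is $\|\alpha\|+\mathcal{O}(\hbar)$, and that
\begin{equation}
e^{-is\hat H/\hbar}\Psi[\alpha]=\Psi[\alpha(\cdot-s)]+\mathcal{O}(\hbar)
\label{eq:Transport}
\end{equation}
in norm, for each fixed $s$. This is not enough to describe the splitting, which takes the time
\begin{equation}
T_\hbar=\lambda^{-1}\ln(1/\hbar).
\end{equation}

To reach such times, we first straighten the two smooth curves that cross at the saddle. A translation and a linear canonical map to variables $(x,\xi)$ make them tangent to the axes. Two shears, $\xi\to\xi-S_1'(x)$ followed by $x\to x-S_2'(\xi)$, then place them on the axes near the origin. We can choose $S_1$ and $S_2$ to have compact support. The linear maps act exactly on Weyl operators, and the argument of (\ref{eq:Conjugate}) applies to the shears, so the form (\ref{eq:Hhat}) is preserved. The states (\ref{eq:WKB}) keep their form too, up to a constant phase on each loop, and we use (\ref{eq:WKB}) in the new variables to fix those phases. We now have
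\begin{equation}
h=x\xi\,\big(\lambda+c(x,\xi)\big)+h_R,
\label{eq:Normal}
\end{equation}
where $c$ has compact support, $c(0,0)=0$, and $h_R$ vanishes on some square $|x|,|\xi|\le2d$.

The loops leave along the $x$ axis and return along the $\xi$ axis. With a suitable origin for $T$ on each loop,
\begin{eqnarray}
x&\simeq&\pm e^{\lambda T},\qquad\qquad\ T\to-\infty,\nonumber\\
\xi&\simeq&\mp e^{-\lambda(T-T_\pm)},\quad\ T\to+\infty,
\label{eq:Asymptotics}
\end{eqnarray}
with relative errors $\mathcal{O}(e^{-\lambda|T|})$. Near the saddle, $X-X_\delta$ is proportional to $x$ on one axis and to $\xi$ on the other, with the same constants for both loops. Comparison with (\ref{eq:Delta}) then gives $T_+-T_-=\Delta$.

The leading term of (\ref{eq:Normal}) is quantized as $\lambda Q$, where $Q=-i\hbar(x\partial_x+\frac12)$ generates dilations. For a function $F$, write $F_\ell(x)=\ell^{-1/2}F(x/\ell)$, so that
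\begin{equation}
e^{-i\lambda sQ/\hbar}F_\ell=F_{\ell e^{\lambda s}}.
\end{equation}
Suppose $F$ is smooth and compactly supported, and let $\sqrt\hbar\le\ell\le\ell_0\le1$, with $F_{\ell_0}$ supported in $|x|\le d$. We claim that
\begin{equation}
\big\|(\hat H-\lambda Q)F_\ell\big\|\le C\hbar\,(\ell+\hbar/\ell),
\label{eq:Estimate}
\end{equation}
with $C$ independent of $\ell$ and $\ell_0$.

To see this, note that a function $e$ vanishing at the origin can be written as $xe'+\xi e''$, for bounded smooth functions $e'$ and $e''$. The product rule then gives $\|\Op(e)F_\ell\|\le C(\ell+\hbar/\ell)$, which takes care of the term $\hbar\,\Op(e_1)$. Next,
\begin{equation}
\Op(x\xi c)=\Op(c)\,Q-\frac{i\hbar}{2}\Op(\{c,x\xi\})+\mathcal{O}(\hbar^2).
\end{equation}
Both $c$ and $\{c,x\xi\}$ vanish at the origin, and $QF_\ell=\hbar\tilde F_\ell$ with $\tilde F=-i(xF'+F/2)$, so the same bound applies. Finally, $F_\ell$ vanishes for $|x|>d$, and its Fourier transform decays faster than any power on the scale $\hbar/\ell\le\sqrt\hbar$. We may therefore insert cutoffs to $|x|<2d$ and $|\xi|<2d$, and find that $\Op(h_R)F_\ell$ is smaller than any power of $\hbar$. This establishes (\ref{eq:Estimate}).

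The right side of (\ref{eq:Estimate}), divided by $\hbar$, can be integrated over time using $dT=d\ell/\lambda\ell$. With $\ell_0=e^{-\lambda s}$, Duhamel's formula yields
\begin{equation}
\big\|e^{i(T_\hbar/2-s)\hat H/\hbar}F_{\ell_0}-F_{\sqrt\hbar}\big\|\le C(\ell_0+\sqrt\hbar).
\label{eq:Duhamel}
\end{equation}

Let us apply this to a packet evolved backwards in time. Define a unitary map $\mathcal{A}$ from pairs of profiles to functions of $x$ by
\begin{equation}
(\mathcal{A}\alpha)(\pm e^{\lambda T})=\frac{\alpha_\pm(T)}{\sqrt{\lambda e^{\lambda T}}}.
\end{equation}
For large fixed $s$, equations (\ref{eq:WKB}), (\ref{eq:Transport}) and (\ref{eq:Asymptotics}) show that $e^{is\hat H/\hbar}\Psi[\alpha]$ equals $(\mathcal{A}\alpha)_{\ell_0}$, up to an error $\mathcal{O}(\ell_0)$ and an error that vanishes with $\hbar$. We use (\ref{eq:Duhamel}), let $\hbar\to0$, and then let $s\to\infty$. The result is
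\begin{equation}
\Psi[\alpha]=J\alpha+o(1),\quad J\alpha\equiv e^{-iT_\hbar\hat H/2\hbar}(\mathcal{A}\alpha)_{\sqrt\hbar}.
\label{eq:J}
\end{equation}
The map $J$ is exactly unitary, and is defined for all square-integrable profiles.

If instead we evolve forwards by $s$, the packet goes around its loop and arrives on the $\xi$ axis. With the same errors, its momentum wavefunction is $B_{\ell_0}(\xi)$, where for $\eta>0$
\begin{eqnarray}
B(\mp\eta)&=&\varsigma\,e^{i\varphi_\pm}\,\frac{\alpha_\pm(T_\pm-\lambda^{-1}\ln\eta)}{\sqrt{\lambda\eta}},\nonumber\\
\varphi_\pm&=&\frac{\Phi_\pm}{\hbar}-\int_{\gamma_\pm}e_1\,dT.
\label{eq:B}
\end{eqnarray}
The Maslov factor $\varsigma$ has unit modulus, and is the same for both loops. Indeed, they are simple closed curves with the same orientation and the same corner, so their tangents turn through the same total angle between the $x$ and $\xi$ directions.

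Repeating the argument for (\ref{eq:Duhamel}) with $x$ and $\xi$ exchanged, we find that the momentum wavefunction at time $T_\hbar/2$ is $B_{\sqrt\hbar}+o(1)$. The corresponding position wavefunction is exactly $\check B_{\sqrt\hbar}$, where
\begin{equation}
\check B(x)=\frac{1}{\sqrt{2\pi}}\int d\xi\,e^{ix\xi}B(\xi).
\end{equation}
Evolving for another $T_\hbar/2$ and using the definition of $J$, we arrive at
\begin{equation}
e^{-iT_\hbar\hat H/\hbar}J\alpha=J\mathcal{S}\alpha+o(1),\qquad \mathcal{S}\alpha=\mathcal{A}^{-1}\check B.
\label{eq:Passage}
\end{equation}
All the operators here are unitary, so (\ref{eq:Passage}) extends by density to every square-integrable $\alpha$. Since $\mathcal{S}$ depends on $\hbar$ only through the two factors $e^{i\varphi_\pm}$, the relation can be iterated any fixed number of times.

It remains to diagonalize $\mathcal{S}$. For a Fourier mode $\alpha_\pm\propto e^{i\lambda\epsilon T}$, which has energy $\hbar\lambda\epsilon$, the function $B$ is a pure power. We need the integral
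\begin{equation}
\int_0^\infty\frac{d\eta}{\sqrt{2\pi}}\,e^{-ix\eta}\eta^{-\frac12-i\epsilon}=|x|^{-\frac12+i\epsilon}\times
\begin{cases}\mathfrak{r},&x>0,\\ \mathfrak{t},&x<0,\end{cases}
\end{equation}
in which
\begin{equation}
\mathfrak{r}=\frac{\Gamma(\frac12-i\epsilon)}{\sqrt{2\pi}}\,e^{-i\pi/4-\pi\epsilon/2},\qquad \mathfrak{t}=ie^{\pi\epsilon}\mathfrak{r}.
\end{equation}
Thus $\mathcal{S}$ multiplies the Fourier transform of $\alpha$ by
\begin{equation}
\varsigma\begin{pmatrix}\mathfrak{r}&\mathfrak{t}\\ \mathfrak{t}&\mathfrak{r}\end{pmatrix}
\begin{pmatrix}e^{i\theta_+}&0\\0&e^{i\theta_-}\end{pmatrix},\quad \theta_\pm=\varphi_\pm+\lambda\epsilon T_\pm.
\label{eq:S}
\end{equation}
From $|\Gamma(\frac12-i\epsilon)|^2=\pi\,\sech\pi\epsilon$ we recover Kemble's probabilities, $|\mathfrak{r}|^2=(1+e^{2\pi\epsilon})^{-1}$ and $|\mathfrak{t}|^2=1-|\mathfrak{r}|^2$.

\subsection{Interference Pattern}

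We prepare a normalized packet on the outer arm, $\alpha=(\alpha_+,0)$. Its energy distribution is
\begin{equation}
\rho(\epsilon)=\frac{\lambda}{2\pi}\left|\int dT\,\alpha_+(T)e^{-i\lambda\epsilon T}\right|^2.
\end{equation}
At time $2T_\hbar$, after the packet has been split and recombined, we ask whether the shell is inside $X_\delta$. In a state $J\alpha$, the probability of this tends to $\|\alpha_-\|^2$. For compactly supported smooth profiles this follows from (\ref{eq:J}), and for the others it follows by density.

Two applications of (\ref{eq:S}) give the inner amplitude $\varsigma^2e^{i\theta_+}\mathfrak{r}\mathfrak{t}\,(e^{i\theta_+}+e^{i\theta_-})$. Since $4|\mathfrak{r}\mathfrak{t}|^2=\sech^2\pi\epsilon$, the output probabilities are
\begin{equation}
\mathcal{P}_-=\int d\epsilon\,\frac{\rho(\epsilon)}{\cosh^2\pi\epsilon}\cos^2\frac{\varphi+\lambda\Delta\epsilon}{2}+o(1)
\label{eq:Pattern}
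\end{equation}
and $\mathcal{P}_+=1-\mathcal{P}_-$, where $\varphi=\varphi_+-\varphi_-$. A change of factor ordering only shifts $\varphi$ and the zero of energy. For the Weyl ordering, $\varphi=(\Phi_+-\Phi_-)/\hbar$ in every slicing. The fringes can be scanned by changing $M$ on one arm by an amount of order $\hbar$, which contributes to $e_1$.

To connect with \cite{GU14}, consider a slow shell of constant mass in a weak field. Then $k\approx Mv+M^2/2vX$, with $E_0=M+Mv^2/2$, and (\ref{eq:Phi}) gives
\begin{equation}
\Phi_+\approx2MvL_++\frac{M^2}{v}\ln\frac{X_+}{X_\delta},
\end{equation}
which is the phase found there. (The fringes in \cite{GU14} have half our spacing, because the round-trip phase is included both in the propagation and in the mirror amplitudes.)

The visibility of the pattern (\ref{eq:Pattern}) is
\begin{equation}
\mathcal{V}=\frac{\left|\int d\epsilon\,\rho\,e^{i\lambda\Delta\epsilon}\,\sech^2\pi\epsilon\right|}{\int d\epsilon\,\rho\,\sech^2\pi\epsilon}.
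\label{eq:Visibility}
\end{equation}
For a packet that is narrow in energy, either output can be cancelled, whatever the equation of state. In the limit $\hbar\to0$,
\begin{eqnarray}
\mathcal{P}_-&\le&\tfrac14\lambda^2\Delta^2\langle\epsilon^2\rangle\quad\text{at }\varphi=\pi,\nonumber\\
\mathcal{P}_+&\le&\left(\pi^2+\tfrac14\lambda^2\Delta^2\right)\langle\epsilon^2\rangle\quad\text{at }\varphi=0.
\end{eqnarray}
This extends the single-mode conclusion of \cite{GU14} to strong fields and relativistic speeds, with no loss of probability.

At the other extreme, take a short pulse, $\alpha_+(T)=\sqrt j\,\alpha_0(jT)$ with $\int\alpha_0\,dT\ne0$. As $j\to\infty$, the function $j\rho$ stays bounded and tends to a constant. The Fourier transform of $\sech^2\pi\epsilon$ then gives
\begin{equation}
\mathcal{V}\to\frac{\lambda\Delta/2}{\sinh(\lambda\Delta/2)}.
\label{eq:White}
\end{equation}

A spread in energy can therefore reduce the visibility, but only through the classical delay between the arms. \emph{If the arms are matched, then $\mathcal{V}=1$ for every packet, and the inner output is completely dark at $\varphi=\pi$.} By (\ref{eq:Family}) and (\ref{eq:Physical}), this can be arranged with an ordinary fluid, for arms of any length.

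The two spacetimes are macroscopically different here, since the region between the two shell positions is flat in one and curved in the other. For a weak-field device with $\beta=0$, the self-energy that sets Penrose's decay rate is, up to convention, $E_G=\frac12E_0^2(X_{\rm in}^{-1}-X_{\rm out}^{-1})$, with the shells at $X_\delta\mp L\,\sech\lambda t$. The number of decay times that elapse is thus
\begin{equation}
\frac1\hbar\int E_G\,dt\ge\frac{\pi E_0^2L}{\hbar\lambda X_\delta^2},
\end{equation}
which diverges in the very limit in which the visibility tends to unity.

\subsection{Shells with Clocks}

Now let the shell carry an internal system that evolves in its proper time. As shown in \cite{GU15}, the internal energy adds to the rest mass, so it also gravitates. For each of a finite set of levels $\omega$ we have $M\to M+\hbar\omega$. By (\ref{eq:dk}) and (\ref{eq:P}), $\partial h/\partial M=d\tau/dT$, so the clock adds $\omega\,d\tau/dT$ to $e_1$. This equals $\omega w_\delta$ at the saddle. Equation (\ref{eq:B}) then shows that $\varphi$ is replaced by $\varphi-\omega D$, where
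\begin{equation}
D=\left(\int_{\gamma_+}-\int_{\gamma_-}\right)\big(d\tau-w_\delta\,dT\big).
\label{eq:D}
\end{equation}
Both integrals converge, and are independent of the slicing. For matched arms, $D$ is simply the difference in proper time.

Let $\rho_\omega(\epsilon)$ be the joint distribution of the clock level and the energy measured from the barrier top for that level. Summing (\ref{eq:Pattern}) over levels gives
\begin{equation}
\mathcal{V}=\frac{\left|\sum_\omega\int d\epsilon\,\rho_\omega\,e^{i(\lambda\Delta\epsilon-D\omega)}\,\sech^2\pi\epsilon\right|}{\sum_\omega\int d\epsilon\,\rho_\omega\,\sech^2\pi\epsilon}.
\label{eq:ClockV}
\end{equation}
For a short pulse that is initially uncorrelated with the clock, $j\rho_\omega$ tends to a constant times the occupation probability $n_\omega$. The visibility (\ref{eq:White}) is then multiplied by $|\sum_\omega n_\omega e^{-iD\omega}|$, a factor of the kind found in \cite{Zych} for a test particle.

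In general, (\ref{eq:ClockV}) equals unity only if the phase in the numerator is constant modulo $2\pi$. Because each $\rho_\omega$ is a density in $\epsilon$, this requires $\Delta=0$, and also $(\omega-\omega')D\in2\pi\mathbb{Z}$ for all occupied levels. If two of the level spacings are incommensurate, we need $\Delta=D=0$. Let us see whether the equation of state can be chosen to achieve this.

Changing the integration variable to $X$, we have
\begin{eqnarray}
D&=&2\int_{X_-}^{X_+}dX\,\sgn(X-X_\delta)\,I(X,b),\nonumber\\
I(X,b)&=&\frac{f-w_\delta b}{f\sqrt{b^2-f}}.
\label{eq:DI}
\end{eqnarray}
The equation of state enters only through $b(X)$, and
\begin{equation}
\frac{\partial I}{\partial b}=\frac{w_\delta-b}{(b^2-f)^{3/2}}.
\label{eq:dI}
\end{equation}

Suppose that $p\ge0$, so that $M$ is nonincreasing. By (\ref{eq:ab}), $b$ is then increasing in $X$, and it passes through $w_\delta$ at the splitter. On each arm, $M$ is at least as large as its value at the outer end of that arm. Since $u=0$ at these points, (\ref{eq:Junction}) fixes the values, and we have $M\ge M_*$ with
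\begin{equation}
M_*=\begin{cases}X_\delta(1-w_\delta),&X_-<X<X_\delta,\\ X_+(1-w(X_+)),&X_\delta<X<X_+.\end{cases}
\end{equation}
It follows that $b\le b_*\equiv E_0/M_*-M_*/2X$. On the inner arm $b\le b_*<w_\delta$, and on the outer arm $w_\delta<b\le b_*$. In both cases, (\ref{eq:dI}) shows that the integrand of (\ref{eq:DI}) decreases as $b$ is raised to $b_*$. A smooth $M$ cannot coincide with the step function $M_*$, so
\begin{equation}
D>D_*\equiv2\int_{X_-}^{X_+}dX\,\sgn(X-X_\delta)\,I(X,b_*).
\label{eq:Bound}
\end{equation}
The right side depends only on $E_0$ and the three radii. It describes a shell that moves as dust on each arm.

We still have to show that $D_*$ is positive. On the inner arm, $w_\delta b>f$, and the identity
\begin{equation}
(w_\delta b-f)^2-(b^2-f)(f_\delta-f)=f(b-w_\delta)^2
\end{equation}
gives $-I\ge\sqrt{f_\delta-f}/f$.

On the outer arm $I$ changes sign, and we need an integration by parts. We drop the star on $b_*$, and define $y(X)=w_\delta\int_{X_\delta}^XdX'/f$. Using $b^2=u^2+f$, one finds
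\begin{equation}
I=\frac{b-w_\delta}{ub}-y'\,\frac ub,\quad \left(\frac ub\right)'=\frac{fb'/b-ww'}{ub}.
\end{equation}
There are no boundary terms, because $y(X_\delta)=0$ and $u(X_+)=0$. Hence
\begin{equation}
\int_{X_\delta}^{X_+}\!I\,dX=\int_{X_\delta}^{X_+}\frac{dX}{ub}\left(b-w_\delta-yww'+\frac{yfb'}{b}\right).
\label{eq:Parts}
\end{equation}
Now $w'=E_0/X^2w$ is decreasing, so
\begin{equation}
yw'\le w_\delta\int_{X_\delta}^X\frac{w'}{w^2}\,dX'=1-\frac{w_\delta}{w}.
\end{equation}
Together with $b'>0$, this shows that the bracket in (\ref{eq:Parts}) is at least $b-w$, which is positive. Both arms thus contribute positively to $D_*$, and the inner arm alone gives
\begin{equation}
D_*>2\int_{X_-}^{X_\delta}\frac{\sqrt{f_\delta-f}}{f}\,dX\ge\frac{4\sqrt{2E_0}\,L_-^{3/2}}{3X_\delta f_\delta}.
\label{eq:Explicit}
\end{equation}
In the last step we used $f\le f_\delta$ and $f_\delta-f\ge2E_0(X_\delta-X)/X_\delta^2$.

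The bound (\ref{eq:Bound}) cannot be improved. For any three radii outside the horizon, there is a device with $p>0$: by (\ref{eq:Static}), it suffices to insert a small multiple of $(X-X_\delta)^2(X-X_-)(X_+-X)$ for $Y$ in (\ref{eq:Design}). Call its mass function $M$. Choose increasing diffeomorphisms $\vartheta_n(X)\ge X$ that equal the identity near the three radii and beyond the mirrors, and that converge on each open arm to its outer endpoint. The functions $M\circ\vartheta_n$ are decreasing, lie between $M_*$ and $M$ on the arms, and tend to $M_*$. Each of them therefore defines a double well with $p\ge0$. Their integrands in (\ref{eq:DI}) lie between two fixed integrable functions, so $D\to D_*$ by dominated convergence.

\emph{Among all fluids without tension, the infimum of $D$ is the positive number $D_*$.} No such fluid can give unit visibility for a clock with incommensurate level spacings, whatever packet is used.

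\subsection{The Role of Tension}

The obstruction disappears if negative pressures are allowed. Consider the matched family (\ref{eq:Family}), with $\beta=1/4$ and $\lambda^2=\Lambda/L$. For small $L$ at fixed $\Lambda$, the rate of the clock is
\begin{eqnarray}
\frac{d\tau}{dt}&=&\sqrt{f-Y/f}=w_\delta+Lw'_\delta\left(z+\frac{z^2}{4}\right)\nonumber\\
&&-\frac{\Lambda L}{2w_\delta^3}\left(1+\frac z2\right)^2z^2(1-z^2)+\mathcal{O}(L^2z).\quad
\end{eqnarray}
Only the part that is odd in $z=\pm\sech\lambda t$ contributes to (\ref{eq:D}). The integrals of $\sech$, $\sech^3$ and $\sech^5$ over the real line are $\pi$, $\pi/2$ and $3\pi/8$, so
\begin{equation}
\frac{\lambda D}{\pi L}=2w'_\delta-\frac{\Lambda}{8w_\delta^3}+\mathcal{O}(L).
\end{equation}
The leading term changes sign at $\Lambda_0=16E_0f_\delta/X_\delta^2$. By continuity, for every sufficiently small $L$ there is a $\Lambda$ between $\Lambda_0/2$ and $2\Lambda_0$ for which $D$ vanishes exactly.

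To check that this describes a fluid, we differentiate (\ref{eq:ab}) and obtain
\begin{equation}
\frac p\sigma=\frac{Xb'-\mu/2}{2a}.
\end{equation}
Equation (\ref{eq:Design}) gives $b'=w'+Y'/2w^3+\mathcal{O}(L)$, and $Y'=\mathcal{O}(\Lambda)$. Hence $p/\sigma=\mathcal{O}(E_0/X_\delta)$. If $X_\delta/E_0$ is large enough, then $|p|<\sigma$, so there is an equation of state, and it satisfies the dominant energy condition. By (\ref{eq:Bound}), the pressure is negative somewhere. We do not claim that the sound speed is physical in this example. With $\Delta=D=0$, equation (\ref{eq:ClockV}) gives $\mathcal{V}=1$ for every packet and every state of every clock of the kind considered here.

\section{Discussion}

None of the three possibilities raised in \cite{GU14} produces intrinsic decoherence in the regime we have studied. The untruncated Hamiltonian has a self-adjoint quantization, and its nonlocality leaves the fringes intact. The slicing does provide an arbitrary identification between the two spacetimes, but the identification cancels from the pattern. A superposition of energies reduces the visibility only when one arm is slower than the other, and an ordinary fluid can remove the delay.

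What remains is the mechanism of \cite{GU15}, for which we now have a strong-field formula and a criterion for when it can be undone. It is a version of the twin paradox. A shell that is pushed outwards and brought back by its own gravity ages more than one that waits at the splitter, while a shell on the inner arm ages less. For short arms in a weak field, (\ref{eq:DI}) reduces to $I\approx[2g_\delta(X-X_\delta)-u^2]/2u$, where $g_\delta=E_0/X_\delta^2$. For dust, $u^2$ is $g_\delta$ times the distance to the outer end of the arm. Restoring the speed of light, we find
\begin{equation}
D_*\approx\frac{2\sqrt{g_\delta}}{c^2}\left(L_-^{3/2}+L_+^{3/2}\right).
\end{equation}
For a clock with a small frequency spread $\delta\omega$, the short-pulse visibility then suffers a fractional loss of at least $\delta\omega^2D_*^2/2$, to leading order in $\delta\omega$. This limit vanishes with $G$, and involves nothing outside the shell. It differs from Penrose's proposal in that it needs an internal degree of freedom, and is set by the frequencies of that degree of freedom.

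Our conclusions have several limitations. The interference formulas are limits as $\hbar\to0$ for a fixed device and packet, and we have not estimated the rate of convergence. The packets have a classical duration, and hence an energy spread of order $\hbar$, which is the bandwidth over which a smooth barrier splits the beam. The equivalence (\ref{eq:Equiv}) concerns bound motion outside the horizon, in slicings of the form $t+g(R,H)$. It does not cover the quantizations in proper time and interior time that are compared in \cite{Vaz}. We have also assumed spherical symmetry throughout, and have solved the constraints before quantizing.

Finally, an evolution that is unitary by construction cannot test theories in which the state collapses. Unitarity alone does not guarantee fringes, however, as the shell with a clock shows. For a shell without one, the difference between the two geometries leaves no record of the path, so a loss of coherence at Penrose's rate would have to come from physics outside this model.

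\end{document}
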